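\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\spn}{span}
\newcommand{\el}{\mathcal L}
\newcommand{\p}{\mathcal P}
\newcommand{\U}{\mathcal U}
\newcommand{\V}{\mathcal V}
\newcommand{\ff}{\mathscr F}
\newcommand{\oconv}{\xrightarrow{o}}

\begin{document}

\title[Order topology on pre-Hilbert space logics]{Order topology on pre-Hilbert space logics\\ of arbitrary dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(S,\el)$ be a pre-Hilbert space logic. Buhagiar, Chetcuti and Weber proved that if $S$ has countable orthogonal dimension, then the order topology of $\el$ is Hausdorff exactly when $S$ is complete, and they asked whether this holds in higher dimensions. We prove that it does, in a stronger form: if $S$ is incomplete, then any two nonempty open subsets of $\el$ meet, for every topology in which monotone nets converge to their order limits. The same argument shows that every completely additive measure on $\el$ with values in a Hausdorff abelian group is then zero. We also show that the order topology is regular only when $S$ is finite dimensional.
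\end{abstract}
\maketitle

\section{Introduction}

The completeness of a pre-Hilbert space can often be read off from a poset of its linear subspaces, either from the algebraic properties of the poset \cite{AmAr} or from the measures that it carries \cite{HaPt,DvPu,Dv}. Buhagiar, Chetcuti and Weber \cite{BCW} added a topological criterion. For a pre-Hilbert space logic $(S,\el)$ with $\dim S=\aleph_0$, they showed that $S$ is complete if and only if the order topology $\tau_o(\el)$ is Hausdorff. The case $\dim S>\aleph_0$ is left open in \cite[Problem 25.i]{BCW}.\footnote{Statements from \cite{BCW} are quoted from, and numbered as in, its arXiv version.}

We solve this problem by showing that for an incomplete $S$, of whatever dimension, no two points of $\el$ have disjoint neighbourhoods. The proof uses order convergence only along orthonormal systems, and for this reason it also yields a completeness criterion in terms of group-valued measures. When $S$ is an infinite dimensional Hilbert space, we show that $\tau_o(\el)$ is Hausdorff but never regular.

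\subsection{Topologies on a poset}

Let $P$ be a poset. The notation $x_\gamma\uparrow x$ means that $(x_\gamma)$ is an increasing net with supremum $x$, and $x_\gamma\downarrow x$ has the dual meaning. We write $x_\gamma\oconv x$, and say that $(x_\gamma)$ \emph{o-converges} to $x$, if $a_\gamma\le x_\gamma\le b_\gamma$ for all $\gamma$, where $a_\gamma\uparrow x$ and $b_\gamma\downarrow x$. A set is closed in the \emph{order topology} $\tau_o(P)$ if it contains the limit of each of its o-convergent nets. All intervals $[a,b]$ are closed, so this topology is $T_1$, and every o-convergent net converges in it to its order limit.

We call a topology on $P$ \emph{compatible} if $(x_\gamma)$ converges to $x$ whenever $x_\gamma\uparrow x$ or $x_\gamma\downarrow x$. The corresponding notion for sequences appears in \cite{Fl}. The order topology is compatible, but there may be strictly finer compatible topologies (Remark \ref{r:finer}).

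A topology is \emph{irreducible} if any two nonempty open sets meet. In that case every continuous map into a Hausdorff space is constant.

An early link between the order topology and the geometry of normed spaces is due to Floyd and Klee \cite{FlKl}: the complete lattice of all closed linear subspaces of a normed space has a Hausdorff order topology if and only if the space is reflexive. For the order topology on projection lattices of Hilbert spaces and of von Neumann algebras we refer to \cite{BCW12,ChHaWe}.

\subsection{Pre-Hilbert spaces}

Throughout, $S\ne\{0\}$ is a real or complex pre-Hilbert space, and $X^\perp$ is the set of vectors \emph{of $S$} orthogonal to $X\subseteq S$. We write $[x]$ for the span of a vector $x$, $d(x,A)$ for its distance from $A$, and $P_A$ for the orthogonal projection onto a complete linear subspace $A$. The spans of the finite subsets of $X$, including $\{0\}$, form a family $\ff(X)$ that is directed by inclusion. We regard $\ff(X)$ also as a net, indexed by itself.

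An orthonormal subset $E$ of a linear subspace $M$ is a \emph{maximal orthonormal system (MONS)} of $M$ if $E^\perp\cap M=\{0\}$. Every orthonormal subset of $M$ extends to a MONS. The cardinality of a MONS depends only on $M$ and is denoted by $\dim M$.

A linear subspace $N$ is \emph{cofinite} if $N=K^\perp$ for some $K\in\ff(S)$. Then $S=N\oplus K$ and $N^\perp=K$. Consequently $N$ is incomplete whenever $S$ is, and for an orthonormal set $E\subseteq N$,
\begin{equation}\label{e:mons}
E\text{ is a MONS of }N\iff E^\perp=N^\perp .
\end{equation}

We need two facts about subspaces and orthonormal systems. The first takes the place of the continuity of finite dimensional perturbations \cite[Proposition 11]{BCW}.

\begin{lem}\label{l:perp}
If $D$ is a linear subspace of $S$ and $M$ is cofinite, then $(D\cap M)^\perp=D^\perp+M^\perp$.
\end{lem}
\begin{proof}
Only the inclusion $\subseteq$ requires proof. Let $k_1,\dots,k_m$ span $M^\perp$ and let $y\in(D\cap M)^\perp$. On $D$, the functional $\langle\cdot,y\rangle$ vanishes on the common kernel of the functionals $\langle\cdot,k_i\rangle$, so it is a linear combination of them. Hence $y-k\in D^\perp$ for some $k\in M^\perp$.
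\end{proof}

The second comes from the theorem of Gudder and Holland \cite{GuHo} that an incomplete space has a MONS which is not an orthonormal basis. The first paragraph of the proof recalls why their theorem holds.

\begin{lem}\label{l:small}
Let $S$ be incomplete, $x\in S$ and $\varepsilon>0$. Then $S$ has a MONS $B$ such that $\sum_{b\in B}|\langle x,b\rangle|^2<\varepsilon^2$.
\end{lem}
\begin{proof}
Let $H$ be the completion of $S$. We first find a MONS $B_0$ of $S$ and a nonzero $u\in H$ orthogonal to $B_0$. Take $w\in H\setminus S$ and a MONS $E$ of the hyperplane $D:=\{z\in S:\langle z,w\rangle=0\}$. Since $E^\perp\cap D=\{0\}$, the space $E^\perp$ is at most one-dimensional. If $E^\perp=\{0\}$, put $B_0:=E$ and $u:=w$. If $E^\perp=[y]$ with $\|y\|=1$, put $B_0:=E\cup\{y\}$ and $u:=w-\langle w,y\rangle y$.

We may assume that $x\neq0$ and, after rescaling $u$, that $\|u\|=\|x\|$. Choose $v\in S$ with $\|v\|=\|x\|$ and $\|v-u\|<\varepsilon$. Some unitary operator on $Z:=\spn\{v,x\}$ maps $v$ to $x$. Extending it by the identity on $Z^\perp$ gives a linear isometry $U$ of $S$ onto itself. Then $B:=UB_0$ is a MONS of $S$, and Bessel's inequality gives
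\[
\sum_{b\in B}|\langle x,b\rangle|^2=\sum_{b\in B_0}|\langle v,b\rangle|^2=\sum_{b\in B_0}|\langle v-u,b\rangle|^2<\varepsilon^2 .\qedhere
\]
\end{proof}

\section{Pre-Hilbert space logics}

\begin{defn}[\cite{BCW}]
Let $\el$ be a family of linear subspaces $A$ of $S$ satisfying $A=A^{\perp\perp}$, ordered by inclusion. The pair $(S,\el)$ is a \emph{pre-Hilbert space logic} if $\{0\}\in\el$, and if $A^\perp\in\el$ and $A+[x]\in\el$ for all $A\in\el$ and $x\in S$.
\end{defn}

The smallest such family is the lattice $\p(S)$ of all finite dimensional and all cofinite subspaces. The largest is the complete lattice $\mathcal F(S)$ of all subspaces with $A=A^{\perp\perp}$. Between them lies, among others, the poset $\mathcal E(S)$ of \emph{splitting} subspaces, i.e.\ those with $A\oplus A^\perp=S$.

Since $\el$ contains every one-dimensional subspace, a family $\mathcal X\subseteq\el$ has an infimum in $\el$ exactly when $\bigcap\mathcal X\in\el$. Passing to orthogonal complements, it has a supremum exactly when $(\bigcup\mathcal X)^{\perp\perp}\in\el$. In these cases, respectively,
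\begin{equation}\label{e:sup}
\bigwedge\mathcal X=\bigcap\mathcal X,\qquad \bigvee\mathcal X=\Bigl(\bigcup\mathcal X\Bigr)^{\perp\perp};
\end{equation}
see \cite[Proposition 7]{BCW}. The next definition singles out the only instances of order convergence that we shall use when $S$ is incomplete.

\begin{defn}
A topology on $\p(S)$ is \emph{admissible} if, for every cofinite $N$ and every MONS $E$ of $N$, the net $\ff(E)$ converges to $N$ and the net $(F^\perp)_{F\in\ff(E)}$ converges to $N^\perp$.
\end{defn}

\begin{prop}\label{p:top}
Let $(S,\el)$ be a pre-Hilbert space logic and let $\tau$ be a compatible topology on $\el$. Then $\p(S)$ is $\tau$-dense in $\el$, and the restriction of $\tau$ to $\p(S)$ is admissible.
\end{prop}
\begin{proof}
Density holds because $\ff(A)\uparrow A$ for every $A\in\el$. If $E$ is a MONS of a cofinite subspace $N$, then $\ff(E)\uparrow N$ in $\el$ by \eqref{e:mons} and \eqref{e:sup}, and so the orthogonal complements decrease to $N^\perp$.
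\end{proof}

A \emph{state} is a map $s:\el\to[0,1]$ such that $s(S)=1$ and $s(A\vee B)=s(A)+s(B)$ for all orthogonal $A,B\in\el$ that have a supremum in $\el$. It is \emph{o-continuous} if $A_\gamma\oconv A$ implies $s(A_\gamma)\to s(A)$, or equivalently, if it is $\tau_o(\el)$-continuous. As in \cite{BCW}, the set of these states is denoted by $(S,\el)_*$.

Let $\mathbb G$ be a Hausdorff abelian topological group. A map $\mu:\el\to\mathbb G$ is a \emph{completely additive measure} if
\[
\mu\Bigl(\bigvee_{i\in I}A_i\Bigr)=\sum_{i\in I}\mu(A_i)
\]
for every family of pairwise orthogonal elements of $\el$ that has a supremum in $\el$. The sum is the limit of the net of finite partial sums. In particular, $\mu(\{0\})=0$.

\begin{prop}\label{p:meas}
Let $(S,\el)$ be a pre-Hilbert space logic and let $\mu:\el\to\mathbb G$ be a completely additive measure.
\begin{enumerate}[{\rm(i)}]
\item The coarsest topology on $\p(S)$ for which $\mu|_{\p(S)}$ is continuous is admissible.
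\item If $\mu$ vanishes on $\p(S)$, then $\mu=0$.
\end{enumerate}
\end{prop}
\begin{proof}
(i) Let $E$ be a MONS of a cofinite subspace $N$. Then $N=\bigvee_{e\in E}[e]$, and the values $\mu(F)$ with $F\in\ff(E)$ are the finite partial sums of $\sum_{e\in E}\mu([e])$. Hence $\mu(F)\to\mu(N)$ and
$\mu(F^\perp)=\mu(S)-\mu(F)\to\mu(S)-\mu(N)=\mu(N^\perp)$.

(ii) Let $A\in\el$ and let $E$ be a MONS of $A^\perp$. Since $(A\cup E)^\perp=\{0\}$, the orthogonal family formed by $A$ and the subspaces $[e]$, $e\in E$, has supremum $S$. Therefore $0=\mu(S)=\mu(A)+\sum_{e\in E}\mu([e])=\mu(A)$.
\end{proof}

We can now state our result.

\begin{thm}[Main Theorem]\label{main}
For every pre-Hilbert space logic $(S,\el)$, of any dimension, the following conditions are equivalent.
\begin{enumerate}[{\rm(i)}]
\item $\tau_o(\el)$ is Hausdorff.
\item $S$ is complete.
\item $(S,\el)_*\neq\emptyset$.
\item Some compatible topology on $\el$ has two disjoint nonempty open sets.
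\item There is a nonzero completely additive measure on $\el$ with values in some Hausdorff abelian topological group.
\end{enumerate}
Moreover, $\tau_o(\el)$ is regular if and only if $S$ is finite dimensional, and in that case it is discrete.
\end{thm}

\begin{cor}
The order topology of a pre-Hilbert space logic $(S,\el)$ is
\begin{itemize}
\item discrete, if $S$ is finite dimensional;
\item Hausdorff but not regular, if $S$ is an infinite dimensional Hilbert space;
\item irreducible, if $S$ is incomplete.
\end{itemize}
\end{cor}

The equivalence of (i), (ii) and (iii) for $\dim S=\aleph_0$ is \cite[Theorem 16]{BCW}. In higher dimensions, \cite[Corollary 25.ii]{BCW} shows that $\tau_o(\el)$ is not Hausdorff for an incomplete $S$ under either of two additional hypotheses: that every orthogonal sequence of atoms has a supremum in $\el$, or that $\el$ contains an incomplete splitting subspace of countable orthogonal dimension. When $\dim S>\aleph_0$, the logic $\p(S)$ satisfies neither.

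For real-valued measures, (v)$\Rightarrow$(ii) is essentially the frame function criterion of Dvure\v{c}enskij and Pulmannov\'a \cite{DvPu,Dv}, which grew out of the theorem of Hamhalter and Pt\'ak \cite{HaPt}. Condition (v) also allows groups such as $\mathbb R/\mathbb Z$ and $L^0[0,1]$, which have no nonzero continuous homomorphism into $\mathbb R$. Our proof uses neither Gleason's theorem nor the Amemiya--Araki theorem.

\section{Proof of Main Theorem}

\subsection*{To show {\rm(iv)}$\Rightarrow${\rm(ii)} and {\rm(v)}$\Rightarrow${\rm(ii)}.}

In this part $S$ is incomplete and $\p(S)$ carries an admissible topology. Our aim is to prove that this topology is irreducible.

From \cite[Lemma 21]{BCW} we take the idea of enlarging a finite dimensional member of an open set, without leaving the set, until it almost contains a given vector. Repeating this step handles countably many vectors, but the process cannot be continued through limit ordinals. The new observation is that it need not be continued. By Bessel's inequality each step interferes with only countably many vectors of a fixed MONS, and finitely many of the remaining ones can always be adjoined without leaving the open set.

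\begin{lem}\label{l:steps}
Let $\U\subseteq\p(S)$ be open.
\begin{enumerate}[{\rm(i)}]
\item Let $V\in\U$ be finite dimensional, $N\supseteq V$ cofinite, $x\in N$ and $\varepsilon>0$. Then there is a cofinite $L\in\U$ such that $V\subseteq L\subseteq N$ and $d(x,L)<\varepsilon$.
\item Let $L\in\U$ be cofinite, $W\in\ff(L)$, and let $R\subseteq L\cap W^\perp$ be orthonormal. Then there is $V\in\ff(L)$ such that $W\subseteq V$ and $V+F\in\U$ for every $F\in\ff(R)$. In particular, $V\in\U$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) The subspace $N\cap V^\perp=(N^\perp+V)^\perp$ is cofinite, hence incomplete, and it contains $x-P_Vx$. By Lemma \ref{l:small} it has a MONS $B$ with
\[
\sum_{b\in B}|\langle x,b\rangle|^2=\sum_{b\in B}|\langle x-P_Vx,b\rangle|^2<\varepsilon^2 .
\]
We have $V^\perp=(N\cap V^\perp)\oplus N^\perp$, so adding an orthonormal basis of $N^\perp$ to $B$ produces a MONS $B'$ of $V^\perp$. The added vectors are orthogonal to $x$. By admissibility, $(G^\perp)_{G\in\ff(B')}$ converges to $V$. Hence there is $G\in\ff(B')$ with $G\supseteq N^\perp$ and $L:=G^\perp\in\U$. Then $V\subseteq L\subseteq N$ and $d(x,L)=\|P_Gx\|<\varepsilon$.

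(ii) Extend the union of $R$ and an orthonormal basis of $W$ to a MONS $B$ of $L$. Since $\ff(B)$ converges to $L$, there is $V\in\ff(B)$ with $V\supseteq W$ such that every member of $\ff(B)$ containing $V$ belongs to $\U$. The subspaces $V+F$, $F\in\ff(R)$, are such members.
\end{proof}

\begin{prop}\label{p:key}
Let $\U,\V\subseteq\p(S)$ be open and let $M\subseteq N$ be cofinite subspaces. Suppose that $M\in\V$ and that some finite dimensional subspace of $N$ belongs to $\U$. Then there is $W\in\ff(N)$ such that
\[
W\in\U\qquad\text{and}\qquad W\cap M\in\V .
\]
\end{prop}
\begin{proof}
Fix a MONS $E$ of $N$. For $K\in\ff(S)$ put $E(K):=E\setminus K^\perp$. This set is countable, by Bessel's inequality applied to a basis of $K$. Choose $V_0\in\ff(N)\cap\U$ and a nonempty countable set $C_0\subseteq E$ containing $E(M^\perp)$.

For $n\ge1$, let $p(n)$ and $q(n)$ be the exponents of $2$ and $3$ in the prime factorization of $n$. Thus $p(n)<n$, and every pair of nonnegative integers equals $(p(n),q(n))$ for infinitely many $n$. We construct subspaces $V_n\in\ff(N)$ and countable sets $C_n\subseteq E$. Each $C_n$, including $C_0$, is enumerated as $\{c_{n,k}:k\ge0\}$ as soon as it is defined, repetitions being allowed. For $n\geq 1$ we require:
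\begin{enumerate}[{\rm(a)}]
\item $V_{n-1}\subseteq V_n$ and $C_{n-1}\cup E(V_n)\subseteq C_n$;
\item $d(c_{p(n),q(n)},V_n)<1/n$;
\item $V_n+F\in\U$ for every $F\in\ff(E\setminus C_n)$.
\end{enumerate}

Suppose that the construction has been carried out below $n$. Then $V_{n-1}\in\U$, and $x:=c_{p(n),q(n)}\in N$ is already defined. Lemma \ref{l:steps}(i) gives a cofinite $L\in\U$ with $V_{n-1}\subseteq L\subseteq N$, and a vector $z\in L$ with $\|x-z\|<1/n$. Put
\[
W_n:=V_{n-1}+[z],\qquad C:=E(W_n+L^\perp).
\]
Then $E\setminus C\subseteq L\cap W_n^\perp$. By Lemma \ref{l:steps}(ii) there is $V_n\in\ff(L)$, containing $W_n$, such that $V_n+F\in\U$ for every $F\in\ff(E\setminus C)$. With $C_n:=C_{n-1}\cup C\cup E(V_n)$, conditions (a)--(c) hold.

Now let
\[
R:=E\setminus\bigcup_{n\geq0}C_n,\qquad D:=\Bigl(\bigcup_{n\geq1}V_n\Bigr)+\spn R .
\]
By (a), $R$ is orthogonal to every $V_n$, and by the choice of $C_0$ it is contained in $M$. Together with (c), this gives
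\begin{equation}\label{e:both}
V_n+F\in\U\quad\text{and}\quad(V_n+F)\cap M=(V_n\cap M)+F\qquad\bigl(n\ge1,\ F\in\ff(R)\bigr).
\end{equation}
By (b), every $c_{m,k}$ lies in the norm closure of $\bigcup_nV_n$. So the closure of $D$ contains $E$. Since $D\subseteq N$, we obtain $N^\perp\subseteq D^\perp\subseteq E^\perp=N^\perp$. Lemma \ref{l:perp} and the inclusion $M\subseteq N$ now yield
\begin{equation}\label{e:total}
(D\cap M)^\perp=N^\perp+M^\perp=M^\perp .
\end{equation}

Choose orthonormal bases $B_1\subseteq B_2\subseteq\cdots$ of the finite dimensional spaces $V_1\cap M\subseteq V_2\cap M\subseteq\cdots$. The set $B:=R\cup\bigcup_nB_n$ is orthonormal, and its linear span is $D\cap M$ by \eqref{e:both}. By \eqref{e:total} and \eqref{e:mons} it is a MONS of $M$. Hence the net $\ff(B)$ converges to $M$, and so it is eventually in $\V$. The subspaces $(V_n\cap M)+F$ with $n\geq1$ and $F\in\ff(R)$ form a cofinal subset of $\ff(B)$, so one of them belongs to $\V$. By \eqref{e:both}, the corresponding subspace $W:=V_n+F$ has the required properties.
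\end{proof}

\begin{thm}\label{t:irr}
If $S$ is incomplete, then every admissible topology on $\p(S)$ is irreducible.
\end{thm}
\begin{proof}
By Lemma \ref{l:steps}, every finite dimensional member of an open set is contained in a cofinite member of that set, and every cofinite member contains a finite dimensional one. In particular, a nonempty open set has members of both kinds.

Let $\U$ and $\V$ be nonempty and open, and choose a cofinite $M\in\V$. Proposition \ref{p:key} with $N=S$ gives a finite dimensional $W\in\U$ such that $W\cap M\in\V$. Choose a cofinite $L\in\U$ containing $W$. Then $W\cap M$ is a finite dimensional subspace of $L$ that belongs to $\V$. We may therefore apply Proposition \ref{p:key} a second time, with $\U$ and $\V$ interchanged and with both cofinite subspaces equal to $L$. This gives $W'\in\ff(L)$ such that $W'\in\V$ and $W'=W'\cap L\in\U$.
\end{proof}

Both implications now follow by contraposition. Let $S$ be incomplete and let $\tau$ be a compatible topology on $\el$. By Proposition \ref{p:top}, two nonempty $\tau$-open sets have nonempty traces on $\p(S)$, and these traces are open in an admissible topology. They meet by Theorem \ref{t:irr}, so (iv) fails.

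Next let $\mu:\el\to\mathbb G$ be a completely additive measure. By Proposition \ref{p:meas}(i) and Theorem \ref{t:irr}, $\mu|_{\p(S)}$ is a continuous map from an irreducible space into a Hausdorff space. It is therefore constant, with value $\mu(\{0\})=0$. By Proposition \ref{p:meas}(ii), $\mu=0$, so (v) fails.

\subsection*{To show {\rm(ii)}$\Rightarrow${\rm(i)}, {\rm(ii)}$\Rightarrow${\rm(iii)} and {\rm(ii)}$\Rightarrow${\rm(v)}.}

Here we use vector states, as in \cite{BCW}. Let $S$ be complete, and for a unit vector $u$ put $s_u(A):=\|P_Au\|^2$. By \eqref{e:sup}, a supremum in $\el$ is a closed linear span. Hence $s_u$ is a completely additive state, and $A_\gamma\uparrow A$ implies $s_u(A_\gamma)\uparrow s_u(A)$. The dual implication follows from $s_u(A^\perp)=1-s_u(A)$. Since $s_u$ preserves order, it is o-continuous. This proves (iii) and (v). If $u\in A\setminus B$, then $s_u(A)=1>s_u(B)$. So the continuous functions $s_u$ separate the points of $\el$, which proves (i).

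\subsection*{To show {\rm(i)}$\Rightarrow${\rm(iv)} and {\rm(iii)}$\Rightarrow${\rm(iv)}.}

The order topology is compatible. Under (i), the points $\{0\}$ and $S$ have disjoint open neighbourhoods. Under (iii), such neighbourhoods are $\{A:s(A)<1/2\}$ and $\{A:s(A)>1/2\}$, for any $s\in(S,\el)_*$.

\subsection*{To show the assertion on regularity.}

If $S$ is finite dimensional, every monotone net in $\el$ is eventually constant. The same is then true of every o-convergent net, so $\tau_o(\el)$ is discrete. If $S$ is incomplete, $\tau_o(\el)$ is $T_1$ and not Hausdorff, so it is not regular.

It remains to treat an infinite dimensional Hilbert space $S$. The next two lemmas produce a closed set that does not contain the point $S$ and cannot be separated from it.

\begin{lem}\label{l:closed}
There is a net $(F_J)$ in $\ff(S)$ such that $d(x,F_J)\to0$ for every $x\in S$, and such that the set $\mathcal C$ consisting of $\{0\}$ and all the $F_J$ is $\tau_o(\el)$-closed.
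\end{lem}
\begin{proof}
Let $E$ be an orthonormal basis of $S$, of cardinality $\kappa$, and let $J$ run through the nonempty finite subsets of $E$, directed by inclusion. There are $\kappa$ pairs $(J,e)$ with $e\in J$. Well-order them so that each has fewer than $\kappa$ predecessors. The linear span of fewer than $\kappa$ vectors is a proper subspace of $S$ and so has empty interior. We can therefore choose, by recursion, a linearly independent family $(x_{J,e})$ with $\|x_{J,e}-e\|<1/|J|$. Put $F_J:=\spn\{x_{J,e}:e\in J\}$. The vectors $x$ with $d(x,F_J)\to0$ form a closed linear subspace containing $E$, which must be $S$.

By linear independence, distinct members of $\mathcal C$ intersect in $\{0\}$. Suppose that $X_\gamma\in\mathcal C$ and $A_\gamma\subseteq X_\gamma\subseteq B_\gamma$, where $A_\gamma\uparrow A$ and $B_\gamma\downarrow A$ in $\el$. If $A\ne\{0\}$, then $A_{\gamma_0}\neq\{0\}$ for some $\gamma_0$. For $\gamma\ge\gamma_0$ we have $A_{\gamma_0}\subseteq X_\gamma\cap X_{\gamma_0}$, and so $X_\gamma=X_{\gamma_0}$. Hence $A=X_{\gamma_0}$. In either case $A\in\mathcal C$.
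\end{proof}

The second lemma is closely related to the result of \cite{BCW12} that a sequence of compact projections tends to $0$ strongly if and only if it does so in the order topology of the projection lattice. We need a version for nets and for an arbitrary $\el$, which we prove by the usual selection of an almost orthogonal sequence.

\begin{lem}\label{l:adh}
Let $(F_J)$ be a net in $\ff(S)$ such that $d(x,F_J)\to0$ for every $x\in S$. If a $\tau_o(\el)$-open set $\V$ contains every $F_J$, then $S$ belongs to the closure of $\V$.
\end{lem}
\begin{proof}
For each $J$, the net $(G^\perp)_{G\in\ff(F_J^\perp)}$ decreases to $F_J$, so there is $G_J\in\ff(F_J^\perp)$ with $G_J^\perp\in\V$. We have $\|P_{G_J}x\|\le d(x,F_J)\to0$ for every $x$, and the convergence is uniform on the unit ball of each finite dimensional subspace. Hence we can select $G_1,G_2,\dots$ among the $G_J$ so that
\[
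\|P_{G_n}x\|\le4^{-n}\|x\|\qquad(x\in G_1+\dots+G_{n-1}).
\]
Let $g_n\in G_n$, with only finitely many $g_n$ nonzero. For $m\ne n$ we have $|\langle g_m,g_n\rangle|\le2^{-m-n}\|g_m\|\,\|g_n\|$, and therefore
\[
\Bigl|\,\Bigl\|\sum_ng_n\Bigr\|^2-\sum_n\|g_n\|^2\Bigr|\le\Bigl(\sum_n2^{-n}\|g_n\|\Bigr)^2\le\frac13\sum_n\|g_n\|^2 .
\]
So summation extends to a linear homeomorphism $T$ of the Hilbert direct sum $\bigoplus_nG_n$ onto a closed subspace of $S$. The subspaces $Z_k:=T\bigl(\bigoplus_{n\ge k}G_n\bigr)$ are closed and decreasing, and $\bigcap_kZ_k=\{0\}$ because $T$ is injective.

The linear subspace $D:=\bigcup_kZ_k^\perp$ satisfies $D^\perp=\bigcap_kZ_k=\{0\}$, so $\ff(D)\uparrow S$ in $\el$. For every $F\in\ff(D)$ there is $k(F)$ such that
\[
F\subseteq Z_{k(F)}^\perp\subseteq G_{k(F)}^\perp\subseteq S .
\]
Thus $(G_{k(F)}^\perp)_{F\in\ff(D)}$ is a net in $\V$ that o-converges to $S$.
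\end{proof}

The point $S$ does not belong to the closed set $\mathcal C$ of Lemma \ref{l:closed}. By Lemma \ref{l:adh}, each of its neighbourhoods meets every open set containing $\mathcal C$. Hence $\tau_o(\el)$ is not regular, and Theorem \ref{main} is proved.\qed

\section{Remarks}

\begin{rem}\label{r:finer}
The implication (iv)$\Rightarrow$(ii) covers topologies strictly finer than $\tau_o(\el)$. Call a subset of $\el$ closed if it contains the suprema of its increasing nets and the infima of its decreasing nets, whenever these exist. This defines the finest compatible topology on $\el$. The set of atoms is closed in it, since a monotone net of atoms is constant. If $S$ is infinite dimensional, this set is not $\tau_o(\el)$-closed: choosing an atom $A_F\subseteq F^\perp$ for each $F\in\ff(S)$, we get $A_F\oconv\{0\}$.
\end{rem}

\begin{rem}
In (i), the Hausdorff axiom cannot be replaced by the weaker requirement that compact sets be closed, because the order topology of every poset has this property. Indeed, let $(x_\gamma)$ be a net in a compact set $K$ with $a_\gamma\le x_\gamma\le b_\gamma$, $a_\gamma\uparrow x$ and $b_\gamma\downarrow x$. The net has a cluster point $y\in K$, which lies in each of the closed sets $[a_\gamma,b_\gamma]$. Hence $x=y\in K$.
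\end{rem}

\begin{rem}
If $\dim S=\aleph_0$, every orthogonal family of nonzero subspaces is countable. Complete additivity in (v) can then be replaced by $\sigma$-additivity, whether or not $S$ is separable; compare \cite[Remark 27]{BCW}.

If $\dim S>\aleph_0$, sequences do not suffice in the Main Theorem. To see this, suppose that a strictly increasing sequence in $\p(S)$ has a supremum $N$ in $\p(S)$. Its terms must be finite dimensional, and $N$ must be cofinite. By \eqref{e:mons} and \eqref{e:sup}, the Gram--Schmidt process gives a countable MONS of $N$, and hence one of $S$, which is impossible. By this and its dual, every o-convergent sequence in $\p(S)$ is eventually constant. So the topology that o-convergent sequences define on $\p(S)$ is discrete, and the state equal to $0$ on finite dimensional subspaces and to $1$ on cofinite ones is $\sigma$-additive. Both facts hold whether or not $S$ is complete.
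\end{rem}

\begin{thebibliography}{99}

\bibitem{AmAr} I. Amemiya and H. Araki, \emph{A remark on Piron's paper}, Publ. Res. Inst. Math. Sci. Ser. A \textbf{2} (1966), 423--427.

\bibitem{BCW12} D. Buhagiar, E. Chetcuti and H. Weber, \emph{The order topology on the projection lattice of a Hilbert space}, Topology Appl. \textbf{159} (2012), 2280--2289.

\bibitem{BCW} D. Buhagiar, E. Chetcuti and H. Weber, \emph{Order topology on orthocomplemented posets of linear subspaces of a pre-Hilbert space}, Ann. Mat. Pura Appl. \textbf{200} (2021), 211--228; arXiv:1812.04029.

\bibitem{ChHaWe} E. Chetcuti, J. Hamhalter and H. Weber, \emph{The order topology for a von Neumann algebra}, Studia Math. \textbf{230} (2015), 95--120.

\bibitem{Dv} A. Dvure\v{c}enskij, \emph{Frame functions, signed measures and completeness of inner product spaces}, Acta Univ. Carolin. Math. Phys. \textbf{30} (1989), no.~2, 41--49.

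\bibitem{DvPu} A. Dvure\v{c}enskij and S. Pulmannov\'a, \emph{A signed measure completeness criterion}, Lett. Math. Phys. \textbf{17} (1989), 253--261.

\bibitem{Fl} E. E. Floyd, \emph{Boolean algebras with pathological order topologies}, Pacific J. Math. \textbf{5} (1955), 687--689.

\bibitem{FlKl} E. E. Floyd and V. L. Klee, \emph{A characterization of reflexivity by the lattice of closed subspaces}, Proc. Amer. Math. Soc. \textbf{5} (1954), 655--661.

\bibitem{GuHo} S. P. Gudder and S. S. Holland, \emph{Second correction to ``Inner product spaces''}, Amer. Math. Monthly \textbf{82} (1975), 818.

\bibitem{HaPt} J. Hamhalter and P. Pt\'ak, \emph{A completeness criterion for inner product spaces}, Bull. London Math. Soc. \textbf{19} (1987), 259--263.

\end{thebibliography}

\end{document}
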